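\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Mg}{\mathsf{M}}
\newcommand{\Sp}{\mathsf{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Homology of perfect complexes]{An exponential improvement for the homology of perfect complexes over finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a finite tensor category in characteristic not $2$, with finitely generated cohomology of Krull dimension $d$. For $d\ge 8$, Bergh constructed bounded complexes of projective objects with total homology $\frac{63}{64}2^d$. We construct such complexes with total homology $O(1.933^d)$, or $O(1.936^d)$ in characteristic $3$. The same bounds hold for the ranks of free complexes with finite length homology over $d$-dimensional local rings. This improves the base $1.9605$ obtained by Iyengar and Walker in characteristic zero. The proof bounds the Koszul homology of linearly many quadrics in an exterior algebra. No choice of quadrics gives a base below $\sqrt{2+\sqrt3}=1.9318\ldots$.
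\end{abstract}

\maketitle

\section{Introduction}

Let $(\C,\ot,\unit)$ be a finite tensor category over a field $k$. It satisfies \textbf{Fg} if $H^*(\C)=\Ext^*_\C(\unit,\unit)$ is a finitely generated algebra and $\Ext^*_\C(X,X)$ is a finitely generated $H^*(\C)$-module for every object $X$. Let $d$ be the Krull dimension of $H^*(\C)$. A construction of Benson and Carlson \cite{BC} gives bounded complexes of projective objects whose total homology has length $2^d$. The algebraic form of Carlsson's conjecture predicted that, for elementary abelian $p$-groups, no complex with nonzero homology does better.

\subsection*{Previous results}

Iyengar and Walker \cite[Theorem 3.1]{IW} disproved this for $p$ odd and $d\ge8$, with complexes of total homology $2^d-2^{d-6}=\frac{63}{64}2^d$. Carlson \cite{Ca} extended their examples to all finite groups. Bergh \cite[Theorem 3.3]{B} extended them to all finite tensor categories with \textbf{Fg}, $\chr k\neq2$ and $d\ge 8$. His stated bound is ``less than $2^d$'', and his proof again gives $\frac{63}{64}2^d$. Characteristic $2$ has to be excluded: VandeBogert \cite[Corollary C]{V} recently proved that the minimum is then exactly $2^d$ for every finite group.

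Iyengar and Walker also asked whether there is an $a>1$ such that every finite free complex with nonzero finite length homology over a regular local ring of dimension $d$ has total rank at least $a^d$. They showed in \cite[Remark 4.9]{IW} that necessarily
\[
a\le \min_n\binom{2n+2}{n+1}^{1/2n}=1.96049\ldots,
\]
the minimum being attained at $n=11$. Tensor powers of their example achieve this base in characteristic $0$ or at least $7$. To my knowledge it is the smallest base previously obtained for either problem. Although it was not stated for tensor categories, I take it, rather than Bergh's bound, as the benchmark.

\subsection*{New results}

Put $\varphi=2\cos(\pi/5)$ and $\psi=2\cos(\pi/7)$. For $\chr k\ne2$ define
\[
\rho=\begin{cases}
\dfrac{\log\bigl((2+\psi)/(2+\varphi)\bigr)}{\log\bigl((\psi^2-1)/\varphi\bigr)}&\text{if }\chr k\ne3,\\[3ex]
\dfrac{\log\bigl(4/(2+\varphi)\bigr)}{\log(3/\varphi)}&\text{if }\chr k=3,
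\end{cases}
\qquad\qquad
\gamma=\sqrt{(2+\varphi)(2/\varphi)^{\rho}}.
\]
Numerically,
\[
\gamma=1.93279\ldots\quad(\chr k\neq3),\qquad\qquad \gamma=1.93516\ldots\quad(\chr k=3).
\]
For $d\ge1$ put
\[
b(d)=\min\{C\gamma^d,\ 2.06\cdot1.9425^d\},\qquad\qquad
e=\begin{cases}1&\text{if $k$ is infinite,}\\ d&\text{if $k$ is finite.}\end{cases}
\]
Here $C$ is an absolute constant, supplied by Proposition \ref{prop:main}. Over every field, $e\,b(d)$ is $O(1.933^d)$ if $\chr k\ne2,3$, and $O(1.936^d)$ if $\chr k=3$.

For an object $X$, let $I_X$ be the annihilator of $\Ext_\C^*(X,X)$ in $H^{2*}(\C)$. The Krull dimension of $H^{2*}(\C)/I_X$ is the dimension of the support variety of $X$. For $X=\unit$ it is the Krull dimension of the cohomology ring.

\begin{thmx}\label{thm:A}
Let $\chr k\ne2$, and let $\C$ be a finite tensor $k$-category satisfying \emph{\textbf{Fg}}. Let $X$ be an indecomposable object whose support variety has dimension $d\ge1$. Then there are infinitely many indecomposable bounded complexes $D$ of projective objects, pairwise non-quasi-isomorphic even up to shift, such that
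\[
\bigoplus_i H_i(D)\cong X^{\oplus N}\qquad\text{for some }1\le N\le e\,b(d).
\]
In particular, taking $X=\unit$, every additive function $f$ on $\C$ with $f(\unit)\ne0$ satisfies
\[
\frac1{f(\unit)}\sum_i f(H_i(D))\le e\,b(d).
\]
\end{thmx}

The theorem applies to finite dimensional Hopf algebras with \textbf{Fg}, with $f=\dim_k$. For the group algebra of a finite group in odd characteristic $p$, the number $d$ is the $p$-rank \cite{Q}.

\begin{thmx}\label{thm:B}
Let $R$ be a commutative noetherian local ring of dimension $d\ge1$ whose residue field $k$ has characteristic not $2$. There is a bounded complex of free $R$-modules with nonzero finite length homology and total rank at most $e\,b(d)$. In particular, the constant in the question of Iyengar and Walker satisfies $a<1.9328$.
\end{thmx}

Both theorems come from a statement about exterior algebras. Let $K$ be a field and $\Lambda_K=\Lambda_K(\theta_1,\dots,\theta_d)$. For a sequence $w=(w_1,\dots,w_r)$ of \emph{quadrics}, that is, elements of $\Lambda^2_K$, let $h(w)$ be the total dimension over $K$ of the Koszul homology of $w$ on $\Lambda_K$.

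\begin{thmx}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $\chr k\neq2$ and let $K/k$ be an extension of degree $e$. There is a sequence $w$ of quadrics in $\Lambda_K$ with $h(w)\le b(d)$.
\item Over any field, every sequence $w$ of quadrics satisfies
\[
h(w)\ge(2+\sqrt3)^{d/2}=(1.93185\ldots)^d.
\]
\end{enumerate}
\end{thmx}

The examples in \cite{IW,Ca,B}, and their tensor products, all come from sequences of quadrics. In characteristic other than $2$ and $3$, Theorem \ref{thm:C} determines the best base for such constructions to within $0.001$. We do not determine the best base among all complexes, and we do not lower the threshold $d\ge8$ for going below $2^d$.

\subsection*{Method}

The earlier examples are cones on a single Lefschetz quadric. A tensor product of such cones assigns a fixed set of variables to each quadric. We use about $\rho d/2$ generic combinations of the products $\theta_{2i-1}\theta_{2i}$ instead. Generic Koszul homology is additive on direct sums, so we may bound it by specializing the quadrics \emph{differently on each summand}. Doing this repeatedly gives a recursion on the sizes of Jordan blocks (Section \ref{sec:moves}), which we estimate in Section \ref{sec:solve}. This is the new ingredient.

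The use of quadrics is due to Iyengar and Walker. The complex with an exterior algebra action in Section \ref{sec:transfer} is the one used in \cite{BC,Ca,B}. Theorem \ref{thm:C}(2) is an Euler characteristic argument of the kind used by Deninger and Singhof \cite{DS}. Quotients of exterior algebras by two generic quadrics are studied, in terms of lattice paths, in \cite{CLN}.

\section{Generic Koszul homology}\label{sec:moves}

In this section and the next, $F$ is an algebraically closed field of characteristic not $2$.

Let $U$ be a finite dimensional $F$-space, and let $M$ be a finite dimensional module over the symmetric algebra of $U$. For $w=(w_1,\dots,w_r)\in U^r$, the Koszul complex is $M\ot\Lambda(z_1,\dots,z_r)$ with differential $\delta_w=\sum_j w_j\ot\iota_j$. Here $\iota_j$ is the contraction $\partial/\partial z_j$. Write $H(w;M)$ for its total homology, and put
\[
h_r(M,U)=\min_{w\in U^r}\dim H(w;M).
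\]

\begin{lemma}\label{lem:generic}
If $U'\subseteq U$ is a subspace, then $h_r(M,U)\le h_r(M,U')$. Moreover
\[
h_r(M\oplus M',U)=h_r(M,U)+h_r(M',U).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, note that
\begin{equation}\label{eq:rank}
\dim H(w;M)=2^r\dim M-2\rank\delta_w ,
\end{equation}
and that $\delta_w$ depends linearly on $w$. So the minimum is attained on a nonempty Zariski open subset of $U^r$. The open subsets belonging to $M$ and $M'$ intersect, because $U^r$ is irreducible.
\end{proof}

Let $J_\ell=F[v]/(v^\ell)$ be the nilpotent Jordan block of size $\ell$, with $J_0=0$. Let $A$ be the exterior algebra on two generators, and let $u$ be multiplication by their product. As a space with an operator,
\[
A\cong J_2\oplus J_1\oplus J_1.
\]
Put $M(n,\ell)=J_\ell\ot A^{\ot n}$. Let $U_n$ be the space with basis $v,u_1,\dots,u_n$, acting on the respective tensor factors. For $n,r,\ell\ge0$ define
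\[
B(n,r,\ell)=h_r\bigl(M(n,\ell),U_n\bigr).
\]
The space $M(n,1)$ is the exterior algebra on $2n$ generators, with $v=0$ and $u_i=\theta_{2i-1}\theta_{2i}$. Thus $B(n,r,1)=h(w)$ for some sequence $w$ of $r$ quadrics.

For a function $G(n,r,\ell)$, define two operations, which we call \emph{merging} and \emph{spending}:
\begin{align*}
(\Mg G)(n,r,\ell)&=G(n-1,r,\ell-1)+2G(n-1,r,\ell)+G(n-1,r,\ell+1),\\
(\Sp G)(n,r,\ell)&=2G(n,r-1,1).
\end{align*}

\begin{lemma}\label{lem:moves}
Let $\ell\ge1$.
\begin{enumerate}
\item $B(n,r,\ell)\le \ell\,4^n2^r$.
\item If $n\ge1$ and $\ell\ne0$ in $F$, then $B(n,r,\ell)\le(\Mg B)(n,r,\ell)$.
\item If $r\ge1$, then $B(n,r,\ell)\le(\Sp B)(n,r,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right side is the dimension of the Koszul complex.

(2) Consider the operator $t=v+u$ on $J_\ell\ot J_2=F[v,u]/(v^\ell,u^2)$. We have $t^\ell=\ell v^{\ell-1}u\neq0$ and $t^{\ell+1}=0$. The cokernel of $t$ has dimension at most $2$, so $t$ has at most two Jordan blocks. The total dimension is $2\ell$, so the Jordan type is $J_{\ell+1}\oplus J_{\ell-1}$.

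Now restrict $M(n,\ell)$ to the subspace of $U_n$ spanned by $v+u_n,u_1,\dots,u_{n-1}$. Identify this subspace with $U_{n-1}$ by sending $v+u_n$ to $v$. The restricted module is
\[
M(n-1,\ell-1)\oplus M(n-1,\ell)^{\oplus2}\oplus M(n-1,\ell+1).
\]
Apply both parts of Lemma \ref{lem:generic}.

(3) Take $w_r=v$. Take $w_1,\dots,w_{r-1}$ in the span of the $u_i$ so that they attain $B(n,r-1,1)$ on $A^{\ot n}$. The Koszul complex is then the tensor product of their Koszul complex with $J_\ell\xrightarrow{v}J_\ell$. The latter has total homology of dimension $2$.
\end{proof}

\section{Estimating the recursion}\label{sec:solve}

The simplest rule is to merge until the block has size $3$, and then spend. It already beats the base $1.9605$, with an explicit constant.

\begin{proposition}\label{prop:simple}
Put
\[
\rho_0=\log_3\frac{4}{2+\sqrt2}=0.1441\ldots,\qquad
\gamma_0=\sqrt{(2+\sqrt2)\,2^{\rho_0}}=1.94240\ldots.
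\]
Then $B(n,\lfloor\rho_0n\rfloor,1)\le2\gamma_0^{2n}$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $g(0),g(1),g(2),g(3)$ be $0,1,\sqrt2,1$, and put
\[
G(n,r,\ell)=g(\ell)(2+\sqrt2)^n2^r+\ell\,4^n(2/3)^r\qquad(0\le\ell\le3).
\]
Direct substitution gives $\Mg G=G$ for $\ell=1,2$, and $\Sp G=G$ for $\ell=3$.

We claim that $B\le G$. This is trivial for $\ell=0$, and for $r=0$ it follows from Lemma \ref{lem:moves}(1). For $n=0$ and $r,\ell\ge1$, parts (3) and (1) of that lemma give $B\le2^r\le G$. Now induct on $n$, using part (2) for $\ell=1,2$ and then part (3) for $\ell=3$. This proves the claim.

Let $r=\lfloor\rho_0n\rfloor$ and $x=r-\rho_0n\in(-1,0]$. Then $G(n,r,1)=\gamma_0^{2n}\bigl(2^x+(2/3)^x\bigr)$. The last factor is convex in $x$ and equals $2$ at both $x=-1$ and $x=0$. So it is at most $2$.
\end{proof}

To reach the base $\gamma$, we let the size at which we spend depend on the ratio $r/n$.

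\begin{proposition}\label{prop:main}
Define $\rho$ and $\gamma$ according to the characteristic of $F$. There is an absolute constant $C$ such that $B(n,\lfloor\rho n\rfloor,1)\le \frac12C\gamma^{2n}$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $q=3$ if $\chr F=3$, and $q=4$ otherwise. Then Lemma \ref{lem:moves}(2) applies for $1\le\ell<q$.

\smallskip
\emph{Step 1: comparison functions.}
For $1\le j\le q$ and $1\le\ell\le q$, define $\lambda_j$, $s_j$ and $f_j(\ell)$ by the table below, and put $f_j(0)=0$. When $q=3$, omit the third row and the last column.
\[
\begin{array}{c|cc|cccc}
j&\lambda_j&s_j&f_j(1)&f_j(2)&f_j(3)&f_j(4)\\ \hline
1&3&1&1&1&1&1\\
2&2+\varphi&\varphi&1&\varphi&\varphi&\varphi\\
3\ (\text{if }q=4)&2+\psi&\psi^2-1&1&\psi&\psi^2-1&\psi^2-1\\
q&4&q&1&2&3&4
\end{array}
\]
The identities $\varphi^2=\varphi+1$ and $\psi^3=\psi^2+2\psi-1$ give
\[
f_j(\ell-1)+2f_j(\ell)+f_j(\ell+1)=\lambda_jf_j(\ell)\qquad\text{for }1\le\ell\le\min(j,q-1).
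\]
Also $f_j(\ell)=s_j$ for $j\le \ell\le q$. Put
\[
W_j(n,r)=\lambda_j^n(2/s_j)^r,\qquad \Phi_j(n,r,\ell)=f_j(\ell)W_j(n,r),\qquad \Psi=\sum_{j=1}^q\Phi_j.
\]
Call $(n,r,\ell)$ a \emph{state} if $n,r\ge1$ and $1\le\ell\le q$. We apply $\Mg$ only when $\ell<q$. At any state we have $\Sp\Phi_j=s_jW_j$, and hence
\begin{equation}\label{eq:exact}
\Mg\Phi_j=\Phi_j\quad\text{if }j\ge\ell,\qquad\qquad \Sp\Phi_j=\Phi_j\quad\text{if }j\le\ell.
\end{equation}
Since $1\le f_j(\ell)\le4$ and $\lambda_j\ge3$, we also have, for all $j$,
\begin{equation}\label{eq:crude}
\Mg\Phi_j\le6W_j,\qquad \Sp\Phi_j\le 6W_j,\qquad W_j\le\Psi.
\end{equation}

\smallskip
\emph{Step 2: relative sizes of the $W_j$.}
For $1\le j<q$ put $\rho_j=\log(\lambda_{j+1}/\lambda_j)/\log(s_{j+1}/s_j)$. Then $\rho_2=\rho$, and
\begin{equation}\label{eq:ratio}
W_{j+1}/W_j=(s_{j+1}/s_j)^{\rho_jn-r}.
\end{equation}
The values are
\begin{align*}
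q=4:&\qquad\rho_1=0.3892\ldots,\quad\rho_2=0.1509\ldots,\quad\rho_3=0.0880\ldots;\\
q=3:&\qquad\rho_1=0.3892\ldots,\quad\rho_2=0.1625\ldots.
\end{align*}
So the $\rho_j$ decrease, and
\begin{equation}\label{eq:gap}
\rho_\ell+\tfrac1{40}<2^{-\ell}<\rho_{\ell-1}-\tfrac1{40}\qquad\text{for }2\le\ell<q.
\end{equation}
All the ratios $s_{j+1}/s_j$ exceed $4/3$. Put $\kappa=(3/4)^{1/40}<1$ and $a_n=1+12\kappa^n$.

\smallskip
\emph{Step 3: the rule.}
Call a state a \emph{spending state} if $\ell=q$, or if $2\le\ell<q$ and $r\ge2^{-\ell}n$. Call all other states \emph{merging states}. These include every state with $\ell=1$. We claim that
\begin{equation}\label{eq:super}
\Sp\Psi\le a_n\Psi\ \text{ at spending states},\qquad \Mg\Psi\le a_n\Psi\ \text{ at merging states}.
\end{equation}
For $\ell=1$ and $\ell=q$ this follows at once from \eqref{eq:exact}. So let $2\le\ell<q$.

At a spending state, \eqref{eq:ratio} and \eqref{eq:gap} give $W_{i+1}\le\kappa^nW_i$ for $\ell\le i<q$. Hence $W_j\le\kappa^nW_\ell$ for $j>\ell$, and there are at most two such $j$. By \eqref{eq:exact} and \eqref{eq:crude},
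\[
\Sp\Psi\le\sum_{j\le\ell}\Phi_j+12\kappa^nW_\ell\le a_n\Psi.
\]
At a merging state we have $r<2^{-\ell}n$, so \eqref{eq:ratio} and \eqref{eq:gap} give $W_i\le\kappa^nW_{i+1}$ for $i<\ell$. Hence $W_j\le\kappa^nW_\ell$ for $j<\ell$, and again there are at most two such $j$. Therefore
\[
\Mg\Psi\le\sum_{j\ge\ell}\Phi_j+12\kappa^nW_\ell\le a_n\Psi.
\]

\smallskip
\emph{Step 4: induction.}
Put $c_0=4$ and $c_n=a_n^2c_{n-1}$. We show that
\[
B(n,r,\ell)\le c_n\Psi(n,r,\ell)\qquad\text{for all }n,r\ge0\text{ and }0\le\ell\le q.
\]
Both sides vanish for $\ell=0$. For $n=0$ and $\ell\ge1$, Lemma \ref{lem:moves}(1) gives $B\le\ell\,2^r\le4\Phi_1$. For $r=0$ it gives $B\le\ell\,4^n=\Phi_q\le\Psi$.

Let $n\ge1$ and assume the inequality for $n-1$. At a merging state, Lemma \ref{lem:moves}(2) and \eqref{eq:super} give
\[
B\le\Mg B\le c_{n-1}\Mg\Psi\le a_nc_{n-1}\Psi.
\]
In particular $B(n,r,1)\le a_nc_{n-1}\Psi(n,r,1)$ for every $r\ge0$. At a spending state, Lemma \ref{lem:moves}(3) and \eqref{eq:super} now give
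\[
B\le\Sp B\le a_nc_{n-1}\Sp\Psi\le a_n^2c_{n-1}\Psi.
\]
This completes the induction. Since $\sum\kappa^n$ converges, the $c_n$ are bounded by an absolute constant $c$.

\smallskip
\emph{Step 5: the choice of $r$.}
At the real value $r=\rho n$, formula \eqref{eq:ratio} shows that $W_2=W_3=\gamma^{2n}$ and that no other $W_j$ is larger. Replacing $r$ by $\lfloor\rho n\rfloor$ multiplies each $W_j$ by at most $2$, because $1/2\le2/s_j\le2$. Thus $\Psi(n,\lfloor\rho n\rfloor,1)\le8\gamma^{2n}$, and we may take $C=16c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Let $F$ be an algebraic closure of $K$. Let $n=\lfloor d/2\rfloor$, and let $r$ be either $\lfloor\rho_0n\rfloor$ or $\lfloor\rho n\rfloor$. In both cases $r\le n/4$.

We first check that $B(n,r,1)$ is attained by quadrics $w_j=\sum_ic_{ji}\theta_{2i-1}\theta_{2i}$ with coefficients in $K$. This is trivial if $r=0$. Otherwise, by \eqref{eq:rank}, it suffices that one minor of $\delta_w$ does not vanish, chosen of maximal size among those that are nonzero as polynomials in the $c_{ji}$. This polynomial has degree at most $2^{2n+r}\le2^{9d/8}<3^d$. The field $K$ is infinite or has at least $3^d$ elements. So the polynomial does not vanish on all of $K^{rn}$.

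If $d$ is even, these quadrics have $h(w)=B(n,r,1)$. If $d$ is odd, the unused variable doubles the homology, so $h(w)=2B(n,r,1)$. For the two choices of $r$, Propositions \ref{prop:simple} and \ref{prop:main} give, respectively,
\[
h(w)\le(4/\gamma_0)\,\gamma_0^d\le2.06\cdot1.9425^d\qquad\text{and}\qquad h(w)\le C\gamma^d.
\]
Take the better choice.

(2) Give each $\theta_i$ weight $1$ and each $z_j$ weight $2$. The Koszul differential preserves weight. If $h_{j,a}$ is the dimension of the weight $a$ part of the $j$th Koszul homology, then
\[
\sum_{j,a}(-1)^jh_{j,a}t^a=(1+t)^d(1-t^2)^r.
\]
At $t=\exp(\pi\sqrt{-1}/6)$ we have $|1+t|^2=2+\sqrt3$ and $|1-t^2|=1$. The triangle inequality gives $h(w)\ge(2+\sqrt3)^{d/2}$.
\end{proof}

\section{From quadrics to complexes}\label{sec:transfer}

Since we use many quadrics at once, we need the exterior algebra to act on a complex strictly, and not only up to homotopy. Let $m$ be odd. A \emph{$\Lambda$-action of degree $m$} on a complex $(Y,\partial)$ is a family of graded maps $\theta_1,\dots,\theta_d\colon Y\to Y$ of homological degree $m$ such that
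\[
\partial\theta_i=-\theta_i\partial,\qquad\theta_i\theta_j=-\theta_j\theta_i,\qquad\theta_i^2=0.
\]
Quadrics $w_1,\dots,w_r$ in the $\theta_i$ then commute with each other and with $\partial$. Give each $z_j$ degree $2m+1$, and define a complex
\begin{equation}\label{eq:D}
D(w;Y)=Y\ot\Lambda(z_1,\dots,z_r),\qquad
\delta(y\ot z)=\partial y\ot z+(-1)^{|y|}\sum_jw_jy\ot\iota_jz.
\end{equation}
The commutation relations give $\delta^2=0$. Each term of $D(w;Y)$ is a finite direct sum of terms of $Y$.

As a $k$-linear abelian category, $\C$ is the category of finite dimensional modules over a finite dimensional algebra. We may therefore use elements, as in \eqref{eq:D}. We also use the standard facts that $\ot$ is biexact, that the projective objects form a two-sided tensor ideal, and that projective objects are injective; see \cite{EGNO} or \cite[Section 2]{B}. By the last fact, an object of finite projective dimension is projective.

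\begin{lemma}\label{lem:transfer}
Let $K/k$ be a finite extension of degree $e$, and let $w_1,\dots,w_r\in\Lambda_K^2$. Let $Y$ be a bounded complex in $\C$ with a $\Lambda$-action of degree $m>r$, and put $X=H_0(Y)$. Suppose that the action map $\Lambda_k\ot_kX\to H_*(Y)$ is an isomorphism. Then $D=D(w;K\ot_kY)$ satisfies
\[
\bigoplus_iH_i(D)\cong X^{\oplus e\,h(w)},\qquad H_0(D)\cong X^{\oplus e},
\]
and $H_i(D)=0$ for all nonzero $i<m$.
\end{lemma}

\begin{proof}
Filter $D$ by the number $j\in\{0,\dots,r\}$ of factors $z$. The first page of the associated spectral sequence is
\[
\bigl(\Lambda_K\ot\Lambda(z_1,\dots,z_r)\bigr)\ot_kX.
\]
Its differential is the Koszul differential of $w$, up to a sign on each homogeneous component. So the second page is $H(w;\Lambda_K)\ot_kX$.

A class with $i$ factors $\theta$ and $j$ factors $z$ has total degree $mi+(2m+1)j$, which is congruent to $j$ modulo $m$. The differential on page $s$ lowers $j$ by $s$ and the total degree by $1$. It can therefore be nonzero only if $s\le r$ and $s\equiv1\pmod m$. Since $m>r$, the sequence degenerates at the second page.

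For the same reason, each total degree involves at most one value of $j$, so there are no extension problems. The assertions about low degrees follow from the formula for the total degree.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $\C$, $X$ and $d$ be as in Theorem \ref{thm:A}. For arbitrarily large odd $m$ there is a bounded complex $Y$ of projective objects, concentrated in nonnegative degrees, with a $\Lambda$-action of degree $m$, such that $H_0(Y)\cong X$ and the action map $\Lambda_k\ot_kH_0(Y)\to H_*(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
We follow \cite{BC} and \cite[Section 3]{B}. Put $H=H^{2*}(\C)$. By \textbf{Fg}, the ring $H$ is noetherian and all the modules $\Ext^*_\C(X,X')$ are finitely generated over it. Choose homogeneous $\zeta_1,\dots,\zeta_d\in H$ of positive degree whose images form a system of parameters of $H/I_X$. After replacing them by powers, we may assume that they have a common even degree $m+1$, as large as we wish.

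By pushing out a projective resolution of $\unit$, represent $\zeta_i$ by an exact sequence
\[
0\to\unit\xrightarrow{\mu_i}T_i\to P_{m-1}\to\dots\to P_0\xrightarrow{\epsilon}\unit\to0
\]
in which all $P_j$ are projective. Let $Y_i$ be the complex $T_i\to P_{m-1}\to\dots\to P_0$, in degrees $m,\dots,0$. Its homology is $\unit$ in degrees $0$ and $m$, and zero elsewhere. Let $\nu_i\colon Y_i\to Y_i$ be the map of degree $m$ whose only nonzero component is $\mu_i\epsilon\colon P_0\to T_i$. Then
\[
\partial\nu_i=\nu_i\partial=\nu_i^2=0,
\]
and $\nu_i$ induces an isomorphism $H_0(Y_i)\to H_m(Y_i)$.

Put $Y=Y_1\ot\cdots\ot Y_d\ot X$. On the summand of multidegree $(n_1,\dots,n_d)$, define
\[
\theta_i=(-1)^{n_1+\dots+n_{i-1}}\,1\ot\cdots\ot\nu_i\ot\cdots\ot1.
\]
The differential of $Y$ is $\sum_i\partial_i$, where $\partial_i$ is defined by the same formula with $\partial$ in place of $\nu_i$. Since $m$ is odd, $\theta_i$ anticommutes with $\theta_j$ and $\partial_j$ for $j\ne i$. Also $\theta_i^2=\theta_i\partial_i=\partial_i\theta_i=0$. This is therefore a $\Lambda$-action. As $\ot$ is biexact, the K\"unneth isomorphism gives $H_0(Y)\cong X$ and shows that the action map is an isomorphism.

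Every term of $Y$ is projective except possibly the top one, $T=T_1\ot\cdots\ot T_d\ot X$. To treat $T$, let $S$ be the direct sum of the simple objects. For a bounded complex $Z$, consider the $H$-module
\[
E(Z)=\bigoplus_n\Hom_{D^b(\C)}(Z,\Sigma^nS).
\]
The module $E(X)$ is finitely generated and is killed by $I_X$. There is a distinguished triangle
\[
Y_i\ot Z\longrightarrow Z\xrightarrow{\pm\zeta_i\ot Z}\Sigma^{m+1}Z\longrightarrow\Sigma(Y_i\ot Z).
\]
It shows that, up to degree shifts, $E(Y_i\ot Z)$ is an extension of the kernel of $\zeta_i$ on $E(Z)$ by its cokernel. So if $E(Z)$ is finitely generated, then $E(Y_i\ot Z)$ is finitely generated and supported in $\Supp E(Z)\cap V(\zeta_i)$.

By induction, $E(Y)$ is finitely generated and is killed by a power of $I_X+(\zeta_1,\dots,\zeta_d)$. It is therefore finite dimensional. Since the other terms of $Y$ are projective, it follows that $\Ext^n_\C(T,S)=0$ for $n\gg0$. Thus $T$ has finite projective dimension, and so it is projective.
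\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $K$ and $w_1,\dots,w_r$ as in Theorem \ref{thm:C}(1). Choose $Y$ as in Lemma \ref{lem:Y}, with $m>r$. By Lemma \ref{lem:transfer}, $D(w;K\ot_kY)$ is a bounded complex of projective objects with nonzero $H_0$, and its total homology is a sum of $e\,h(w)\le e\,b(d)$ copies of $X$.

Let $D$ be an indecomposable direct summand of this complex with $H_0(D)\neq0$. By the Krull--Schmidt theorem, its total homology is $X^{\oplus N}$ with $1\le N\le e\,b(d)$.

Since $d\ge1$, the object $X$ is not projective, so it has infinite projective dimension. Hence the homology of $D$ is not concentrated in degree $0$. By Lemma \ref{lem:transfer}, $H_i(D)\ne0$ for some $i\ge m$. The distance between the highest and lowest nonzero homology of $D$ is thus at least $m$. This distance is invariant under quasi-isomorphisms and shifts. Letting $m$ grow gives infinitely many complexes, as required.
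\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $K$ and $w$ as in Theorem \ref{thm:C}(1). If $K=k$, put $R'=R$. Otherwise put $R'=R[t]/(g)$, where $g$ is a monic lift of the minimal polynomial of a generator of $K/k$. Then $R'$ is a finite free $R$-module and $R'\ot_Rk=K$.

Let $x_1,\dots,x_d$ be a system of parameters of $R$, and let $Y$ be its Koszul complex over $R'$. The differential is $\sum x_i\theta_i$, where the $\theta_i$ are the contractions with the dual basis vectors. These contractions form a $\Lambda$-action of degree $-1$. Lift the coefficients of $w$ to $R'$, and form $D=D(w;Y)$ by \eqref{eq:D}.

This is a bounded complex of finite free $R$-modules. It has a finite filtration whose subquotients are sums of shifts of $Y$, so its homology has finite length.

The complex $Y\ot_Rk$ has zero differential, and it is a free $\Lambda_K$-module of rank one, generated by the top exterior form. Hence $\dim_kH_*(D\ot_Rk)=e\,h(w)$, which is positive by Theorem \ref{thm:C}(2). After splitting off contractible summands from $D$, we obtain a nonzero minimal complex of rank $e\,h(w)\le e\,b(d)$. Its homology is nonzero by Nakayama's lemma.

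For the last assertion, take $R=\mathbb{Q}[[x_1,\dots,x_d]]$ and let $d\to\infty$. This gives $a\le\gamma<1.9328$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:A} works for any sequence of quadrics. For $d\ge8$, the single quadric $\theta_1\theta_2+\theta_3\theta_4+\theta_5\theta_6+\theta_7\theta_8$ is defined over $k$ and has $h(w)=\frac{63}{64}2^d$ by \cite[Corollary 2.2]{IW}. So for $d\ge8$ the bound in Theorem \ref{thm:A} may be replaced by $\min\{e\,b(d),\frac{63}{64}2^d\}$. In this form the theorem contains \cite[Theorem 3.3]{B} for every $d\geq 8$.
\end{remark}

\end{document}
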